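# Current fluctuations for several second class particles with arbitrary rates: joint statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study TASEP on a ring with any number of second class particles and arbitrary hopping rates. At every system size, a Bethe ansatz without nesting reduces the joint cumulant generating function of the two currents to a pair of integral equations. At positive densities, its KPZ scaling limit is the sum of two Derrida–Lebowitz functions, for all rates and all real conjugate variables. For finitely many second class particles we obtain a family of crossover functions, with Prolhac's scaling function as a limiting case. His large scale connection with open TASEP is lifted to an identity between finite systems.

## 1. Introduction

The totally asymmetric simple exclusion process (TASEP) is one of the few driven systems whose current statistics are known in finite volume. On a ring, Derrida and Lebowitz obtained all stationary cumulants by Bethe ansatz [1,2]. Their scaling function has become a signature of KPZ universality, see the review [3].

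Less is known with two conserved species. Nonlinear fluctuating hydrodynamics predicts that normal modes with distinct velocities decouple at large scales [4], and this has been confirmed on the infinite line for particular rates [5,6]. On a ring, Derrida and Evans solved the model with one second class particle [7], and partial asymmetry was added in [8]. For any number of second class particles, Cantini derived nested Bethe equations [9]. They give implicit series with one auxiliary root per second class particle, from which he extracted the mean currents. Prolhac [10] computed the joint statistics of both currents for one second class particle with unit rates. He found that their KPZ limit matches open TASEP along a curve, and asked whether this persists for other rates.

We consider a ring of $L=N+M+H$ sites, with $N\ge1$ first class particles (1), $M\ge1$ second class particles (2) and $H\ge1$ holes (0). The densities are $\rho_1=N/L$, $\rho_2=M/L$ and $\rho_0=H/L$. The exchanges between neighbouring sites, and their effect on the total currents $Q_1,Q_2$, are

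$$
\begin{array}{lll}
10\to01 & \text{at rate }1, & \Delta Q_1=1,\\
20\to02 & \text{at rate }\alpha>0, & \Delta Q_2=1,\\
12\to21 & \text{at rate }\beta>0, & \Delta Q_1=1,\ \Delta Q_2=-1.
\end{array}\tag{1}
$$

Up to relabelling, this is the totally asymmetric Arndt–Heinzel–Rittenberg model [11]. The joint stationary cumulants are generated by

$$
\lambda_{\rm st}(\gamma_1,\gamma_2)=\lim_{t\to\infty}t^{-1}\log\mathbb E\,e^{\gamma_1Q_1(t)+\gamma_2Q_2(t)}.\tag{2}
$$

This is the Perron–Frobenius eigenvalue of the operator $\mathcal Lf(\eta)=\sum r\,\big(e^{\gamma_1\Delta Q_1+\gamma_2\Delta Q_2}f(\eta')-f(\eta)\big)$, where the sum runs over the exchanges $\eta\to\eta'$ and $r$ is their rate. The chain is irreducible, so $\lambda_{\rm st}$ is real analytic on $\mathbb R^2$.

We remove both restrictions $M=1$ and $\alpha=\beta=1$ of [10]. Section 2 derives the exact parametric expression (13), and the finite size identity (21) with open TASEP. Section 3 gives the decoupling (28) at positive densities and the crossover functions (31)–(33) at fixed $M$. The asymptotics are proved in Appendix A, and (28) is extended to all real parameters in Appendix B. The only exact result imported from the literature is the open TASEP formula (20).

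## 2. Bethe ansatz results at finite $L$

### 2.1 Eigenfunctions

Write $\bar\beta=1-\beta$, and view a configuration as a word $\eta=\eta_1\cdots\eta_L$. Fix complex numbers $x_1,\dots,x_N$ and $y_1,\dots,y_H$. Given permutations $P\in S_N$ and $P'\in S_H$, attach $x_{P(i)}$ to the $i$-th first class particle and $y_{P'(j)}$ to the $j$-th hole, counted from the left. Give every pair of sites $k<l$, adjacent or not, the weight

$$
\mathrm w_{kl}=\begin{cases}x-y&\text{if }(\eta_k,\eta_l)=(0,1),\\ (x-\bar\beta)/\beta&\text{if }(\eta_k,\eta_l)=(2,1),\\ (\alpha-y)/\alpha&\text{if }(\eta_k,\eta_l)=(0,2),\\ 1&\text{otherwise,}\end{cases}\tag{3}
$$

where $x,y$ are the numbers attached to these sites. Define

$$
\Psi(\eta)=\sum_{P,P'}\operatorname{sgn}P\,\operatorname{sgn}P'\,\prod_{i=1}^N(1-x_{P(i)})^{i-1}\prod_{j=1}^Hy_{P'(j)}^{H-j}\prod_{k<l}\mathrm w_{kl}.\tag{4}
$$

Wave functions with two families of roots and a factorized interaction appear in [5] for $\alpha+\beta=1$. Working with the backward generator, we need no condition on the rates.

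Let $\Psi(\eta)[g]$ be the sum (4) with each term multiplied by $g$. Consider a bond $(k,k+1)$ with $k<L$. Let $r$ be its exchange rate, zero if the exchange is forbidden, and $\eta'$ the exchanged word. Then

$$
r\big(\Psi(\eta')-\Psi(\eta)\big)=\Psi(\eta)\big[\mathbf 1_{\eta_k=1}\,(x-1)-\mathbf 1_{\eta_{k+1}=0}\,y\big],\tag{5}
$$

with $x$ attached to site $k$ and $y$ to site $k+1$. There are three cases to check.

- An allowed exchange creates one weighted pair and changes nothing else. For 10, 12 and 20, the quantity $r(\mathrm w-1)$ equals $(x-1)-y$, $x-1$ and $-y$ respectively.
- For 11, the factor $x-1$ makes the exponents of two neighbouring roots equal. The weights are symmetric in these roots, so the right side vanishes by antisymmetry. The same holds for 00.
- In the remaining cases both sides are zero.

To close the ring, set $X(w)=\prod_i(x_i-w)$ and $Y(w)=\prod_j(w-y_j)$. We impose the Bethe equations

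$$
\begin{aligned}
\mathcal G_0(y_j)&=\kappa_0, & \mathcal G_0(w)&=w^H(\alpha-w)^MX(w),\\
\mathcal G_1(x_i)&=\kappa_1, & \mathcal G_1(w)&=(1-w)^N(w-\bar\beta)^MY(w),
\end{aligned}\tag{6}
$$

with two non-zero constants $\kappa_0,\kappa_1$. Let $T\eta=\eta_L\eta_1\cdots\eta_{L-1}$, the roots being carried along. Each term of $\Psi(\eta)$ is then $\tau_{\eta_L}$ times the corresponding term of $\Psi(T\eta)$, where

$$
\tau_1=-\frac{\kappa_1}{\beta^MX(1)},\qquad \frac1{\tau_0}=-\frac{\kappa_0}{\alpha^MY(0)},\qquad \tau_2=\frac{\beta^NY(\alpha)}{\alpha^HX(\bar\beta)}.\tag{7}
$$

Indeed, a first class particle moved from site $L$ to site 1 loses the factor $(1-x)^{N-1}\beta^{-M}(x-\bar\beta)^MY(x)$. The other first class particles each gain a factor $1-x_i$, and the sign changes by $(-1)^{N-1}$. The ratio is $-\mathcal G_1(x)/(\beta^MX(1))$, which by (6) does not depend on $x$. Similarly, a hole gains $y^{H-1}\alpha^{-M}(\alpha-y)^MX(y)$ while the other holes each lose a factor $y_j$. A second class particle trades its pairs with holes for pairs with first class particles. Applying $T$ a total of $L$ times gives $\tau_1^N\tau_2^M\tau_0^H=1$.

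Applied to $T\eta$, identity (5) shows that it also holds on the bond $(L,1)$, provided $\Psi(\eta')$ is multiplied by $\tau_{\eta_L}/\tau_{\eta_1}$. Suppose that the $\tau$'s are positive, and define $\gamma_1,\gamma_2$ by $e^{L\gamma_1}=\tau_1/\tau_0$ and $e^{L\gamma_2}=\tau_2/\tau_0$. Set $\gamma_0=0$ and sum (5) over all bonds. We find that $f(\eta)=\Psi(\eta)\exp(-\sum_kk\gamma_{\eta_k})$ satisfies $\mathcal Lf=\lambda f$, with

$$
\lambda=\sum_i(x_i-1)-\sum_jy_j,\qquad L\gamma_1=\log\frac{\tau_1}{\tau_0},\qquad N\gamma_1+M\gamma_2=-\log\tau_0.\tag{8}
$$

### 2.2 The stationary eigenvalue

We now turn (6) into integral equations for logarithms, a device used for one species in [12]. Define

$$
A=(1-w)^N(\alpha-w)^M,\qquad B=w^H(w-\bar\beta)^M,\qquad F_0=w^HA,\qquad F_1=(1-w)^NB.\tag{9}
$$

Choose $0<c_0<c_1<1$ with $c_0<\alpha$ and $c_1>\bar\beta$. For $m=0,1$, let $\Gamma_m=c_m+i\mathbb R$, oriented upward. The equations are

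$$
W_m(w)=\log\Big(1-\frac{\kappa_m\,e^{-h_m(w)}}{F_m(w)}\Big),\qquad w\in\Gamma_m,\tag{10}
$$

$$
h_0(w)=\int_{\Gamma_1}\frac{dw'}{2\pi i}\frac{W_1(w')}{w'-w},\qquad h_1(w)=\int_{\Gamma_0}\frac{dw'}{2\pi i}\frac{W_0(w')}{w-w'}.\tag{11}
$$

We use the notation

$$
\langle g\rangle_m=\int_{\Gamma_m}\frac{dw}{2\pi i}\,g(w)W_m(w),\qquad\langle g\rangle=\langle g\rangle_0+\langle g\rangle_1,\tag{12}
$$

and set $K=\max_m\frac1{2\pi(c_1-c_0)}\int_{\Gamma_m}|F_m(c_m)/F_m(w)|\,|dw|$.

**Result 1.** *For $|\kappa_m|<F_m(c_m)/(2+4K)$, equations (10)–(11) have a unique solution with $|h_m|\le\frac12$ on $\Gamma_m$, and it is analytic in $(\kappa_0,\kappa_1)$. For real $\kappa_0,\kappa_1$,*

$$
\lambda_{\rm st}(\gamma_1,\gamma_2)=\langle1\rangle,\qquad L\gamma_1=\Big\langle\frac1{w(1-w)}\Big\rangle,\qquad N\gamma_1+M\gamma_2=\Big\langle\frac1w\Big\rangle.\tag{13}
$$

*The map $(\kappa_0,\kappa_1)\mapsto(\gamma_1,\gamma_2)$ is invertible near the origin, so (13) determines all joint cumulants.*

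*Existence.* The zeros of $F_m$ are real, so $|F_m|\ge F_m(c_m)$ on $\Gamma_m$. If $|h_m|\le\frac12$, both $|W_m|$ and $|\partial W_m/\partial h_m|$ are at most $e^{1/2}|F_m(c_m)/F_m|/(4K)$. The right sides of (11) are then bounded by $e^{1/2}/4<\frac12$, and are Lipschitz with the same constant. The contraction principle gives the solution and its analyticity. We extend $h_0$ to $\operatorname{Re}w<c_1$ and $h_1$ to $\operatorname{Re}w>c_0$ by (11).

*Bethe roots.* The only zero of $F_1e^{h_1}$ with $\operatorname{Re}w\ge c_1$ is $w=1$, of order $N$. By Rouché's theorem, $F_1e^{h_1}=\kappa_1$ has exactly $N$ solutions $x_i$ in this half-plane. Likewise, $F_0e^{h_0}=\kappa_0$ has $H$ solutions $y_j$ with $\operatorname{Re}y_j<c_0$. The argument principle and an integration by parts give

$$
\sum_i\big(g(x_i)-g(1)\big)=\langle g'\rangle_1,\qquad\sum_j\big(g(y_j)-g(0)\big)=-\langle g'\rangle_0,\tag{14}
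$$

for $g$ holomorphic in the relevant half-plane and of at most linear growth.

Taking $g$ to be $\log(w-z)$ and $\log(z-w)$ yields $e^{h_0}=X/(1-w)^N$ and $e^{h_1}=Y/w^H$. Hence $F_me^{h_m}=\mathcal G_m$, and (6) holds. Taking $g=w$ yields $\lambda=\langle1\rangle$.

*Conjugate variables.* Introduce the polynomials $\tilde X=(\mathcal G_0-\kappa_0)/Y$ and $\tilde Y=(\mathcal G_1-\kappa_1)/X$. On $\Gamma_1$ we have $W_1=h_0+\big(\log(\tilde Y/B)-h_1\big)$. The first term is holomorphic to the left of $\Gamma_1$, the second to its right, and both are $O(1/w)$. On $\Gamma_0$ we have similarly $W_0=h_1+\big(\log(\tilde X/A)-h_0\big)$. Cauchy's formula and (11) give

$$
\log\frac{\tilde Y(z)}{B(z)}=\Big\langle\frac1{z-w}\Big\rangle\quad(\operatorname{Re}z>c_1),\qquad\log\frac{\tilde X(z)}{A(z)}=\Big\langle\frac1{w-z}\Big\rangle\quad(\operatorname{Re}z<c_0).\tag{15}
$$

By (7), $\tau_1=\tilde Y(1)/B(1)$, $1/\tau_0=\tilde X(0)/A(0)$ and $\tau_2=e^{h_1(\alpha)-h_0(\bar\beta)}$. These numbers are positive for real $\kappa_m$. Inserting (15) in (8) gives the last two formulas of (13).

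*Selection of the eigenvalue.* Without the weights $\mathrm w_{kl}$, the sum (4) is a product $\Delta$ of two Vandermonde determinants. Since $\Psi$ is antisymmetric in each family of roots, $\Psi/\Delta$ is a symmetric polynomial in each family. It equals 1 at $x_i=1$, $y_j=0$, where all the weights equal 1.

For small real $\kappa_m\ne0$, the roots lie near 1 and 0, and each family is invariant under conjugation. The roots are simple, because $\mathcal G_1'$ and $\mathcal G_0'$ have no zeros in small punctured discs around 1 and 0. Thus $\Psi/\Delta$ is a positive vector, and $\lambda=\lambda_{\rm st}$. Both sides are real analytic in $\kappa$, so they agree on the whole real domain.

*Invertibility.* Let $I_m[g]=\int_{\Gamma_m}\frac{dw}{2\pi i}\,g/F_m$. At first order, $\langle g\rangle=-\kappa_0I_0[g]-\kappa_1I_1[g]$. The numbers $I_m[1/w]$ and $I_m[1/(1-w)]$ are positive, being Taylor coefficients in $w$ or $1-w$ of series with positive coefficients. So are $I_0[1/(\alpha-w)]$ and $I_1[1/(w-\bar\beta)]$. The identities $I_m[F_m'/F_m]=0$ then give

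$$
\frac{I_0[1/w]}{I_0[1/(1-w)]}>\frac NH>\frac{I_1[1/w]}{I_1[1/(1-w)]}.
$$

The Jacobian is therefore non-zero, which completes the proof.

### 2.3 First cumulants

By (13), $\lambda_{\rm st}-J_1\gamma_1-J_2\gamma_2=\langle U\rangle$ with

$$
U(w)=1-\frac{J_1}{L\,w(1-w)}-\frac{J_2\,(1-\rho_1-w)}{M\,w(1-w)}.\tag{16}
$$

The mean currents $J_1,J_2$, first computed in [9], solve the linear equations $I_0[U]=I_1[U]=0$. One iteration of (10)–(11) then gives

$$
\langle U\rangle=-\sum_{m}\frac{\kappa_m^2}2I_m\Big[\frac U{F_m}\Big]-\kappa_0\kappa_1\int_{\Gamma_0}\!\frac{dw}{2\pi i}\int_{\Gamma_1}\!\frac{dw'}{2\pi i}\frac{U(w)+U(w')}{(w'-w)F_0(w)F_1(w')}+O(\kappa^3).\tag{17}
$$

Together with the linear relation between $\kappa$ and $\gamma$, this gives the covariance matrix of the currents for all $N,M,H,\alpha,\beta$.

For $L=3$ and $\alpha=\beta=1$, it yields $\lambda_{\rm st}\simeq\gamma_1+\frac12\gamma_1^2-\frac13\gamma_1\gamma_2+\frac13\gamma_2^2$. This agrees with the characteristic equation $(\lambda+1)(\lambda+2)=e^{2\gamma_1-\gamma_2}+e^{\gamma_1+\gamma_2}$ of that system.

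### 2.4 One second class particle and open TASEP

Since $\mathcal G_0\mathcal G_1=ABXY$, the polynomial

$$
R=AB-\tilde X\tilde Y=\frac{\kappa_1\mathcal G_0+\kappa_0\mathcal G_1-\kappa_0\kappa_1}{XY}=\kappa_1(\alpha-w)^M+\kappa_0(w-\bar\beta)^M+O(\kappa^2)\tag{18}
$$

has degree at most $M$. Take $M=1$ and $\alpha+\beta\ne1$. Every small real polynomial $R$ of degree at most one then arises from some $\kappa$.

Let $\mathcal C$ encircle $0$ and $\bar\beta$ positively, leaving $1$ and $\alpha$ outside. For small $R$, we have $\log(1-R/(AB))=\log(\tilde X/A)+\log(\tilde Y/B)$ on $\mathcal C$. The first term is holomorphic inside $\mathcal C$. The second is holomorphic outside and vanishes at infinity. Comparing with (15) at $z=0$, $1$ and $\infty$ shows that (13) holds with

$$
\langle g\rangle=\oint_{\mathcal C}\frac{dw}{2\pi i}\,g(w)\log\Big(1-\frac{R(w)}{A(w)B(w)}\Big).\tag{19}
$$

This is the form used in [7,9]. For $\alpha=\beta=1$ and $R=C\,(w+E(1-w))$, expanding the logarithm gives the three finite size series of [10].

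Now consider open TASEP on $\ell$ sites, with entrance rate $\alpha$ and exit rate $\beta$. Let $\lambda_\ell^{\rm open}(\gamma)$ generate the stationary cumulants of the number of entering particles. The following formula was found in [13] and derived in [14,15]:

$$
\lambda_\ell^{\rm open}=\frac12\oint\frac{dw}{2\pi i}\log(1-\kappa\Phi),\qquad\gamma=\frac12\oint\frac{dw}{2\pi i}\frac{\log(1-\kappa\Phi)}{w(1-w)},\tag{20}
$$

$$
\Phi(w)=\frac{(1-2w)^2}{w^\ell(1-w)^\ell(\alpha-w)(w-1+\alpha)(\beta-w)(w-1+\beta)}.
$$

Here $\kappa$ is small and the contour encircles $0$, $1-\alpha$ and $1-\beta$. These are equations (15)–(19) of [13], written in the variable $w=z/(1+z)$ with a rescaled parameter.

**Result 2.** *Let $M=1$, $H=N$ and $\alpha=\beta\neq\frac12$. On the line $R=c\,(1-2w)$ with $c$ small, the expressions (13) for $\lambda_{\rm st}$ and $L\gamma_1$ coincide with (20) for $\ell=2N$ and $\kappa=c^2$. In particular, along this line,*

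$$
\lambda_{\rm st}(\gamma_1,\gamma_2)=\lambda^{\rm open}_{L-1}(L\gamma_1).\tag{21}
$$

Indeed, $\varphi=R/(AB)$ satisfies $\varphi(1-w)=-\varphi(w)$ and $\varphi^2=c^2\Phi$. Let $g$ be $1$ or $1/(w(1-w))$. The reflection $w\mapsto1-w$ exchanges the poles of $g\varphi^n$ inside $\mathcal C$ with those outside, and all the residues sum to zero. Hence $\oint_{\mathcal C}g\varphi^n\,dw=0$ for odd $n$. In (19) we may therefore replace $\log(1-\varphi)$ by $\frac12\log(1-\varphi^2)$, which gives (20).

The coincidence seen in [10] is thus exact at finite size, and it extends to equal rates $\alpha=\beta$, including the coexistence line $\alpha=\beta<\frac12$.

## 3. Large $L$ asymptotics

For any two numbers $w_0,w_1$, let $G(w)=\frac{(w-w_0)(w-w_1)}{w(1-w)}$. The partial fraction decomposition of $G$ turns (13) into

$$
\lambda_{\rm st}=L(j_1\gamma_1+j_2\gamma_2)-\langle G\rangle,\tag{22}
$$

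$$
j_1=(1-w_0)(1-w_1)+\rho_1(w_0+w_1-1),\qquad j_2=\rho_2(w_0+w_1-1).\tag{23}
$$

We take $w_0,w_1$ at the saddle points of $F_0,F_1$. These are separated when $M$ is of order $L$, and can merge when $M$ is fixed.

### 3.1 Positive density of second class particles

Put $q_0=\alpha$, $q_1=\bar\beta$ and $f_m=L^{-1}\log F_m$, so that

$$
f_m'(w)=\frac{\rho_0}w-\frac{\rho_1}{1-w}+\frac{\rho_2}{w-q_m}.\tag{24}
$$

Let $w_0$ be the unique zero of $f_0'$ in $(0,\min(1,\alpha))$, and $w_1$ that of $f_1'$ in $(\max(0,\bar\beta),1)$. The decreasing function $\rho_0/w-\rho_1/(1-w)$ is positive at $w_0$ and negative at $w_1$, so $d=w_1-w_0>0$. The numbers $w_0$ and $1-w_1$ are the Riemann variables of Cantini and Zahra [16], and (23) gives their hydrodynamic currents.

Set $\theta_m=|f_m''(w_m)|^{-1/2}$. Define $\sigma_0,\sigma_1$ by the invertible linear relation

$$
\begin{pmatrix}\gamma_1\\ \gamma_2\end{pmatrix}=\frac1{L^{3/2}}\sum_{m=0,1}\frac{\theta_m\sigma_m}{w_m(1-w_m)}\begin{pmatrix}1\\ (1-\rho_1-w_m)/\rho_2\end{pmatrix},\tag{25}
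$$

and let

$$
\Lambda_m=\frac{\theta_m^3}{w_m(1-w_m)}\Big(1+\frac d{|w_m-q_m|}-\frac d{|w_m-\rho_0q_m/w_m|}\Big).\tag{26}
$$

The Derrida–Lebowitz function $\mu_{\rm DL}(\sigma)$ [1,2] is defined by

$$
\sigma=-\frac{\mathrm{Li}_{3/2}(u)}{\sqrt{2\pi}},\qquad\mu_{\rm DL}=-\frac{\mathrm{Li}_{5/2}(u)}{\sqrt{2\pi}},\qquad u\le1.\tag{27}
$$

It is continued to the remaining values of $\sigma$ by setting $u=e^{-\omega^2/2}$ with $\omega>0$, and adding $-2\omega$ to $\sigma$ and $\frac23\omega^3$ to $\mu_{\rm DL}$.

**Result 3.** *Fix $\alpha,\beta>0$, and let $L\to\infty$ with $\rho_0,\rho_1,\rho_2$ tending to positive limits. Then $\Lambda_0,\Lambda_1$ have positive limits, and*

$$
L^{3/2}\big(\lambda_{\rm st}-Lj_1\gamma_1-Lj_2\gamma_2\big)=\Lambda_0\,\mu_{\rm DL}(\sigma_0)+\Lambda_1\,\mu_{\rm DL}(\sigma_1)+o(1).\tag{28}
$$

*The error and all its derivatives tend to zero locally uniformly in $(\sigma_0,\sigma_1)\in\mathbb R^2$.*

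The variable conjugate to $\sigma_m$ is

$$
\xi_m=\frac{\theta_m}{L^{3/2}\,w_m(1-w_m)}\Big(Q_1+\frac{1-\rho_1-w_m}{\rho_2}\,Q_2\Big).
$$

Per unit of the rescaled time $t/L^{3/2}$, every mixed stationary cumulant of $\xi_0$ and $\xi_1$ vanishes in the limit. The variance of $\xi_m$ is asymptotic to $\frac{\sqrt\pi}2\Lambda_m$. This establishes the decoupling predicted in [4] at the level of stationary large deviations, for all rates.

For $\alpha=\beta=1$, the modes $\xi_1$ and $\xi_0$ are proportional to the single species currents $Q_1$ and $Q_1+Q_2$. Formula (26) then gives $\Lambda_m=\sqrt{\rho_m(1-\rho_m)}$, as required by [1].

### 3.2 Finite number of second class particles

Now fix $M$, let $\rho=N/L$ converge in $(0,1)$, and set $\epsilon=\sqrt{\rho(1-\rho)/L}$. The phases of a single second class particle meet at $\alpha=1-\rho$, $\beta=\rho$ [7]. We measure the distance to this point by assuming

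$$
\frac{\alpha-1+\rho}\epsilon\to a,\qquad\frac{\beta-\rho}\epsilon\to b.
$$

Define $s_1,s_2$ and $\mu_L(s_1,s_2)$ by

$$
\gamma_1=\frac{s_1}{\sqrt{\rho(1-\rho)}\,L^{3/2}},\qquad\gamma_2=\frac{s_2}{ML},\qquad\lambda_{\rm st}=\rho(1-\rho)L\gamma_1+(1-2\rho)M\gamma_2+\frac{\sqrt{\rho(1-\rho)}}{L^{3/2}}\,\mu_L.\tag{29}
$$

Take $w_0=w_1=1-\rho$ in (22), and write $w=1-\rho+\epsilon z$. Equations (13) and (22) give exactly

$$
(s_1,s_2,\mu_L)=\frac1\epsilon\Big\langle\frac{\rho(1-\rho)}{w(1-w)}\,(1,-z,-z^2)\Big\rangle.\tag{30}
$$

**Result 4.** *In both cases below, $\mu_L$ converges with all its derivatives, in a neighbourhood of the origin, to the function $\mu(s_1,s_2)$ given parametrically by*

$$
s_1=[1],\qquad s_2=-[z],\qquad\mu=-[z^2].\tag{31}
$$

*(i) Let $M\ge1$ and $a,b\in\mathbb R$. Choose $\delta>\max(0,-a,-b)$, and set $\Gamma_0=-\delta+i\mathbb R$ and $\Gamma_1=\delta+i\mathbb R$. Then $[g]=\sum_m\int_{\Gamma_m}\frac{dz}{2\pi i}\,g\,W_m$, where*

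$$
W_0=\log\Big(1-\frac{u_0\,e^{z^2/2-h_0(z)}}{(a-z)^M}\Big),\qquad W_1=\log\Big(1-\frac{u_1\,e^{z^2/2-h_1(z)}}{(b+z)^M}\Big).\tag{32}
$$

*Here $h_0,h_1$ are given by (11), and $u_0,u_1$ are small parameters.*

*(ii) Let $M=1$ and $a,b\in(0,+\infty]$. Then, with small parameters $u,v$,*

$$
[g]=\int_{i\mathbb R}\frac{dz}{2\pi i}\,g(z)\log\Big(1-\frac{(u-vz)\,e^{z^2/2}}{(1-z/a)(1+z/b)}\Big).\tag{33}
$$

The limit does not depend on $\rho$. For $a=b=\infty$, expanding the logarithm in (33) gives Gaussian integrals and

$$
\mu-s_1=(1-u\partial_u)\chi,\qquad s_1=(u\partial_u+v\partial_v)\chi,\qquad s_2=-v\partial_u\chi,
$$

$$
\chi(u,v)=-\frac1{\sqrt{2\pi}}\sum_{(j,k)\ne(0,0)}\frac{(j+2k)!}{(j+2k)^{k+5/2}}\,\frac{u^j}{j!}\,\frac{(-v^2/2)^k}{k!}.
$$

This is the scaling function of [10]. The shift by $s_1$ arises because that paper centres at the exact mean current. The function therefore governs the whole phase $\alpha>1-\rho$, $\beta>\rho$, and (33) describes how it deforms near the boundary of that phase. The variables $u,v$ are the rescaled coefficients of the polynomial $R$, and the line of Result 2 becomes $u=0$.

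## 4. Conclusions

The joint stationary statistics of the two currents are given by (13) for any number of second class particles and any rates. The formula has two free constants, whatever the value of $M$. Its KPZ limit splits into two independent Derrida–Lebowitz modes when the saddle points of $F_0$ and $F_1$ are separated. When they are at a distance of order $L^{-1/2}$, the coupling survives and produces (32).

All our limits take $t\to\infty$ first, and Result 4 is local in $(s_1,s_2)$. We have not treated fixed $M>1$ away from the critical point. For $\alpha\ne\beta$ the function $\Phi$ is not a square, so the proof of (21) does not apply, and we make no claim about that case. The eigenfunctions (4) are not restricted to the stationary state, and could be a starting point for finite time statistics.

## Appendix A. Large $L$ estimates

We repeatedly use the bound

$$
\Big|\frac{F_m(c)}{F_m(c+it)}\Big|\le(1+t^2)^{-(N+H)/2},\qquad0<c<1.\tag{A1}
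$$

For $t=\varepsilon k$ with $\varepsilon$ of order $L^{-1/2}$, the right side is at most $C(1+k^2)^{-4}$ for large $L$.

### A.1 Proof of Result 3 on the branch $u<1$

Take $c_m=w_m$ and $\epsilon_m=\theta_m/\sqrt L$. Fix $\delta>0$ such that, for large $L$, the strips $S_m=\{|\operatorname{Re}w-w_m|<\delta\}$ are at distance at least $\delta$ from each other and from the zeros of $F_m$. Let $\mathcal B_m$ be the space of bounded holomorphic functions on $S_m$, with the supremum norm.

*One mode.* First treat $h\in\mathcal B_m$ with $\|h\|<1$ as given. Put $\mathcal G=F_me^h$ and $w=w_m+\epsilon_mz$. Since $f_m'(w_m)=0$ and $h'$ is bounded on the strip of half the width,

$$
\mathcal G(w_m)/\mathcal G(w)\to e^{z^2/2}\tag{A2}
$$

locally uniformly in $z$, and uniformly in $h$.

Write $\kappa_m=u\,\mathcal G(w_m)$, with $u$ in a compact subset of $\mathbb C\setminus[1,\infty)$. By (A1) and (A2), for large $L$ the function $W_m=\log(1-\kappa_m/\mathcal G)$ is well defined at $z=ik$, and is $O((1+k^2)^{-4})$. The functional $\langle\cdot\rangle_m$ is holomorphic in $(u,h)$ and has three properties, uniformly in these parameters.

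- **(P1)** If $g$ is holomorphic and $|g|\le|w-w_m|^n$ on the half-width strip, with $n\le3$, then $|\langle g\rangle_m|\le C\epsilon_m^{n+1}$.
- **(P2)** $\epsilon_m^{-1}\langle1\rangle_m\to\sigma(u)$ and $-\epsilon_m^{-3}\langle(w-w_m)^2\rangle_m\to\mu_{\rm DL}(\sigma(u))$, as given by (27).
- **(P3)** $\langle Lf_m'+h'\rangle_m=0$.

The first follows from the bound on $W_m$, and the second from dominated convergence. In the third, the integrand is the derivative of $\mathrm{Li}_2(\kappa_m/\mathcal G)$, which vanishes at both ends of $\Gamma_m$.

*Coupling.* By (P1) with $n=0$, the right sides of (11) map the unit ball of $\mathcal B_0\times\mathcal B_1$ holomorphically into a ball of radius $O(L^{-1/2})$. By Cauchy's estimates, this map is a contraction on the ball of radius $\frac12$ for large $L$.

Its fixed point satisfies $\|h_m\|=O(L^{-1/2})$, is holomorphic in $(u_0,u_1)$, and is real on the real axis when $u_0,u_1$ are real. For small $u_m$ it is the solution of Result 1. By analyticity, (13) therefore holds on any compact rectangle of $(-\infty,1)^2$ containing the origin, for large $L$.

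*Expansion.* Properties (P1) and (P3) give

$$
\langle f_m'\rangle_m=-L^{-1}\langle h_m'\rangle_m=O(L^{-2}).\tag{A3}
$$

We may thus subtract a multiple of $f_m'$ from $G$, separately on each contour. Factorizing (24),

$$
f_m'=-\frac{(w-w_m)(w-w_m')}{w(1-w)(w-q_m)},\qquad w_m'=\frac{\rho_0q_m}{w_m},
$$

so that

$$
G-\nu f_m'=\frac{w-w_m}{w(1-w)}\Big(w-w_{1-m}+\nu\,\frac{w-w_m'}{w-q_m}\Big).
$$

Choose $\nu$ so that the bracket vanishes at $w_m$. Its derivative there is then

$$
1+(w_m-w_{1-m})\Big(\frac1{w_m-q_m}-\frac1{w_m-w_m'}\Big).
$$

The zeros of $f_m'$ interlace with its poles. Hence $w_0'$ lies between $1$ and $q_0$, and $w_1'$ lies between $0$ and $q_1$. The derivative above is therefore the bracket in (26). Interlacing also gives $|w_m-w_m'|\ge\min(|w_m-q_m|,d)$, which implies $\Lambda_m>0$, including at the limiting densities. We have shown that

$$
G-\nu f_m'=\theta_m^{-3}\Lambda_m(w-w_m)^2+O(|w-w_m|^3).
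$$

By (22), (A3), (P1) and (P2), the left side of (28) equals $\sum_m\Lambda_m\,\mu_{\rm DL}(\sigma(u_m))+o(1)$. By (13), (P1) and (P2), the variables defined in (25) satisfy $\sigma_m=\sigma(u_m)+o(1)$.

Both estimates are uniform on complex neighbourhoods of the real parameters. Moreover $\sigma'(u)<0$ for $u<1$, because

$$
\frac{\mathrm{Li}_{1/2}(u)}u=\frac1{\sqrt\pi}\int_0^\infty\frac{t^{-1/2}\,dt}{e^t-u}>0.
$$

For large $L$, the map $(u_0,u_1)\mapsto(\sigma_0,\sigma_1)$ thus has local inverses, which are real on real points and converge uniformly. This proves (28) on this branch, and Cauchy's formula gives the derivatives.

### A.2 Proof of Result 4

*Case (i).* Take $c_0=1-\rho-\epsilon\delta$ and $c_1=1-\rho+\epsilon\delta$, which are admissible for large $L$. Equations (11) keep their form in the variable $z$. The ratios $F_m(c_m)/F_m(w)$ converge pointwise to

$$
e^{(z^2-\delta^2)/2}\Big(\frac{a+\delta}{a-z}\Big)^M\quad\text{and}\quad e^{(z^2-\delta^2)/2}\Big(\frac{b+\delta}{b+z}\Big)^M,
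$$

and they are dominated by (A1).

Hence $K$ stays bounded, and the contraction of section 2.2 applies for $\kappa_m/F_m(c_m)$ in a disc independent of $L$. The contractions converge uniformly, so their fixed points converge to the solution of (32). Dominated convergence in (30) gives (31), uniformly for small complex $u_0,u_1$.

It remains to check that the limiting parametrization is invertible. Let

$$
E_n(a)=\int_{\Gamma_0}\frac{dz}{2\pi i}\frac{e^{z^2/2}}{(a-z)^n}=\int_0^\infty\frac{dt}{\sqrt{2\pi}}\,\frac{t^{n-1}e^{-at-t^2/2}}{(n-1)!}>0.
$$

At first order, after an integration by parts,

$$
s_1=-u_0E_M(a)-u_1E_M(b),\qquad s_2=M\big(u_1E_{M+1}(b)-u_0E_{M+1}(a)\big).
$$

The determinant is non-zero, and we conclude as in A.1.

*Case (ii).* For large $L$ we have $\bar\beta<1-\rho<\alpha$, so the contour in (19) can be opened into the line $\operatorname{Re}w=1-\rho$. Take $R=A(1-\rho)B(1-\rho)\,(u-vz)$. Then $R/(AB)$ converges to $(u-vz)\psi(z)$, where $\psi=e^{z^2/2}/((1-z/a)(1+z/b))$.

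As in (A1), $|R/(AB)|\le C(|u|+|vk|)(1+k^2)^{-4}$ at $z=ik$. Formula (19) therefore extends analytically to a neighbourhood of $(u,v)=(0,0)$ independent of $L$. Dominated convergence gives (33).

For finite $a,b$, the span of $\psi$ and $z\psi$ has the basis $e^{z^2/2}/(a-z)$, $e^{z^2/2}/(b+z)$, so invertibility follows from case (i). If exactly one of $a,b$ is infinite, the corresponding basis function becomes $e^{z^2/2}$. It contributes to $s_1$ but not to $s_2$, so the determinant is again non-zero. If both are infinite, the linearized map is diagonal with non-zero entries.

## Appendix B. Analytic continuation

We now extend Result 3 through $u=1$, where two real Bethe roots pinch the contour. The proof in A.1 used only (P1)–(P3), so it suffices to continue $\langle\cdot\rangle_m$ while keeping these properties. We use one of the two roots as the parameter, writing

$$
w_*=w_m+\epsilon_m\omega,\qquad\kappa_m=\mathcal G(w_*),\qquad|\omega|\le\Omega,
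$$

for an arbitrary fixed $\Omega>1$.

In the $z$-plane, let $\tilde\Gamma$ be the imaginary axis with a detour to the right around the rectangle $0\le\operatorname{Re}z\le\Omega+1$, $|\operatorname{Im}z|\le1/(\Omega+1)$. The zeros of $1-e^{(z^2-\omega^2)/2}$ satisfy $z^2=\omega^2+4\pi in$ with $n\in\mathbb Z$. For real $\omega$, those with $n\ne0$ have $|\operatorname{Re}z\operatorname{Im}z|\ge2\pi$ and lie outside the rectangle. Hence $\tilde\Gamma$ avoids all the zeros, uniformly for $\omega$ in a complex neighbourhood of $[-\Omega,\Omega]$.

Let $\hat g$ be the primitive of $g$ vanishing at $w_m$, and define

$$
\langle g\rangle_m=\hat g(w_*)-\int_{\tilde\Gamma}\frac{dz}{2\pi i}\,\hat g(w)\,\partial_z\log\Big(1-\frac{\mathcal G(w_*)}{\mathcal G(w)}\Big).\tag{B1}
$$

By (A2), this is holomorphic in $(\omega,h)$ for large $L$. For $\omega$ near a fixed positive number, it equals the functional of A.1 at $u=\mathcal G(w_*)/\mathcal G(w_m)$. To see this, integrate by parts on $\Gamma_m$ and move the contour to $\tilde\Gamma$. By Hurwitz's theorem, the only pole crossed is $w_*$.

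On $\tilde\Gamma$ one has $\epsilon_m\mathcal G'/\mathcal G=O(1+|z|)$. By (A1), the logarithmic derivative in (B1) is then $O((1+|z|)^{-7})$, which gives (P1). Property (P3) extends by analyticity in $\omega$.

Dominated convergence gives (P2), with limits $\sigma(\omega)$ and $\mu(\omega)$ that equal (27) at $u=e^{-\omega^2/2}$ when $\omega>0$. In these limits the integral in (B1) is even in $\omega$. The term $\hat g(w_*)$ contributes $\omega$ to $\sigma$ and $-\omega^3/3$ to $\mu$. Therefore

$$
\sigma(-\omega)=\sigma(\omega)-2\omega,\qquad\mu(-\omega)=\mu(\omega)+\tfrac23\omega^3,
$$

which is the second branch of $\mu_{\rm DL}$.

The inequality $\mathrm{Li}_{1/2}(e^{-t})<\sqrt{\pi/t}$ gives $0<\sigma'(\omega)<1$ for $\omega>0$. It follows that $\sigma'(0)=1$ and $\sigma'(-\omega)=2-\sigma'(\omega)>1$. Since also $\sigma\to+\infty$ as $u\to-\infty$, the parameters $u$ and $\omega$ together cover all $\sigma\in\mathbb R$, with non-zero derivative.

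Each mode can now be described by $u$ or by $\omega$, which gives four connected real parameter domains. On each of them, the contraction of A.1 defines $\langle1\rangle$, $\gamma_1$ and $\gamma_2$ as real analytic functions. When every $\omega$ involved is close to 1, uniqueness of the fixed point identifies the solution with that of A.1. Thus $\langle1\rangle=\lambda_{\rm st}(\gamma_1,\gamma_2)$ on an open subset of each domain, and by analyticity on all of it. The expansion in A.1 applies unchanged, and proves (28) on all of $\mathbb R^2$.
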